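\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Sums of many infinite sets in the prime polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of $4$. We show that, for every $k$, the monic irreducible polynomials over $\F_q$ contain a sumset $B_1+\cdots+B_k$ of $k$ infinite sets. We deduce this from the existence of an infinite-dimensional affine subspace of $\F_q[t]$ in which a positive proportion of the elements are irreducible.
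\end{abstract}

\maketitle

\section{Introduction}

A well-known open problem asks whether the primes contain the sum of two infinite sets (see \cite[Question 6.4]{mrr} and \cite[Problem 3]{ruzsa}). Granville \cite{granville} showed that this, and much more, follows from the Hardy--Littlewood prime tuples conjecture. For sets of positive density, the corresponding conjecture of Erd\H{o}s was proved by Moreira, Richter, and Robertson \cite{mrr}. With Kra \cite{kmrr}, they extended it to any number of summands, and Li and Su \cite{lisu} have recently done the same in all countable abelian groups. For the primes, Tao and Ziegler \cite{tzsumsets} used the Maynard--Tao sieve \cite{maynard} to obtain half of a sumset.

\begin{thm}[Tao--Ziegler]
There are infinite sequences $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$ in $\N$ such that $a_i+b_j$ is prime whenever $i<j$.
\end{thm}

We study the same problem in $\F_q[t]$ for fixed $q$, where the primes are the monic irreducible polynomials. Here L\^e \cite{le} proved the analogue of the Green--Tao theorem \cite{greentao}, Castillo, Hall, Lemke Oliver, Pollack, and Thompson \cite{chlopt} carried over the Maynard--Tao sieve, and Parshall \cite{parshall} combined the two methods. Sawin and Shusterman \cite{ss} proved the twin prime conjecture when $q$ is a large enough power of an odd prime. None of these results yields a sum of infinite sets. We settle the problem, for any number of summands, when $q$ is a power of $4$.

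\begin{thm}\label{headline}
Let $q$ be a power of $4$ and let $k\in\N$. There are infinite sets $B_1,\ldots,B_k\subseteq\F_q[t]$ such that every element of $B_1+\cdots+B_k$ is prime.
\end{thm}

This comes from a stronger statement, which lets us treat the primes as a set of positive density.

\begin{thm}\label{subspace}
There is an absolute constant $c>0$ with the following property. If $q$ is a power of $4$, there are $f_0,f_1,f_2,\ldots\in\F_q[t]$ of strictly increasing degrees such that, for every $j\geq1$, at least $c2^j$ of the $2^j$ polynomials
\[
f_0+\sum_{i\in I}f_i,\qquad I\subseteq\{1,\ldots,j\},
\]
are prime.
\end{thm}

The Maynard--Tao sieve finds on the order of $\log k$ primes in a translate of an admissible $k$-tuple, and Theorem~\ref{subspace} needs on the order of $k$. We get them among the projective polynomials, whose irreducibility is governed by the norm form of a quaternion order. In characteristic $2$, this form is additive along a subring. As a result, a fixed tuple of shifts acquires the hypergraph structure needed for Green--Tao transference.

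Transference usually loses a factor depending on $k$, since the level of the sieve must drop as $k$ grows. In Section~\ref{majsection}, we build a majorant which avoids this loss. In Section~\ref{transsection}, we use it to find many primes in a tuple. Section~\ref{sumsection} supplies the sumset theorem for dense sets, and Section~\ref{proofmain} completes both proofs.

\section{Setup}\label{setup}

Write $q=r^2$, where $r$ is a power of $2$. Let $R=\F_q\{\tau\}$ be the skew polynomial ring in which $\tau c=c^r\tau$ for $c\in\F_q$, and put
\[
U=\F_r[\tau],\qquad T=\tau^2,\qquad A=\F_r[T].
\]
Then $U$ is commutative, $A$ is central in $R$, and squaring is a ring isomorphism $U\to A$. We write $\deg$ for the degree in $T$ and $\deg_\tau$ for the degree in $\tau$. The sets $A_{<\ell}$ and $U_{<\ell}$ are defined by $\deg<\ell$ and $\deg_\tau<\ell$ respectively. On $A$ we use the norm $\abs{m}=r^{\deg m}$ and the functions $\varphi$ and $\mu$. The letter $p$ always denotes a prime of $A$. We refer to \cite{rosen} for the prime number theorem and Weil's bound for character sums.

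Let $\partial=\tau\,d/d\tau$, and let $u^+=u+\partial u$ be the even part of $u\in\F_r(\tau)$. Both operations are $A$-linear. Fix $\omega\in\F_q$ with $\omega+\omega^r=1$. Each $x\in R$ is uniquely $u+y\omega$ with $u,y\in U$, and we put $\bar x=u+\omega^ry$. Since $v\omega+\omega^rv=v^+$ for $v\in U$, the norm $N(x)=\bar xx$ is given by
\[
N(u+y\omega)=\Phi_y(u)+\omega^{r+1}y^2\in A,\qquad\text{where}\quad\Phi_y(u)=u^2+(uy)^+.
\]
The map $\Phi_y$ is additive. If $u$ is monic and $\deg_\tau y<\deg_\tau u=n$, then $N(x)$ is monic of degree $n$. We also put $\Delta(u+y\omega)=y^2N(u+y\omega)$.

The map $\gamma\mapsto\gamma^2+\gamma^+$ sends $U_{<\ell}$ to $A_{<\ell}$ with kernel $\{0,1\}$. Its image is therefore the subgroup of index $2$ whose constant terms have trace zero over $\F_2$. Thus
\begin{equation}\label{image}
\Phi_y(y\gamma)=y^2(\gamma^2+\gamma^+),\qquad\Phi_y(U_{<n})\supseteq Ty^2A\cap A_{<n}.
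\end{equation}

\begin{lem}\label{local}
Fix $y,y'\in U$, and let $u$ be uniform in $U/pU$.
\begin{enumerate}
\item[(i)] $\Phi_y(u)$ takes each value modulo $p$ with probability at most $2/\abs p$. It is uniform if $p\nmid Ty^2$.
\item[(ii)] If $p\nmid T(y+y')^2$, then $(\Phi_y(u),\Phi_{y'}(u))$ takes each value with probability at most $2/\abs p^2$.
\item[(iii)] If $p=d^2\neq T$ and $y\equiv d\pmod p$, then $\Phi_y(u)$ takes only $\abs p/2$ values.
\end{enumerate}
\end{lem}

\begin{proof}
View $U/pU$ as a plane over $A/p$. On a line in direction $1$, the function $\Phi_y$ is a monic quadratic. With \eqref{image}, this gives (i). For (ii), put $v=y+y'$. Then $\Phi_y(u)+\Phi_{y'}(u)=(uv)^+$ is a nonzero linear form. It is constant on lines in direction $\tau v$, and on these $\Phi_y$ is quadratic with leading coefficient $Tv^2$. For (iii), identify $A/p$ with $U/d$. We have $\Phi_y(u)\equiv u^2+u\,\partial d\pmod d$, and $d\nmid\partial d$.
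\end{proof}

We pass from $R$ to $\F_q[t]$ by the additive injection
\[
\Pi\Big(\sum_ic_i\tau^i\Big)=\sum_ic_it^{(r^i-1)/(r-1)}.
\]
Call a prime $p\neq T$ \emph{cyclic} if $T$ generates $(A/p)^\times/\F_r^\times$. The next lemma is a variant of a theorem of Ore \cite{ore}; see \cite{kw,ms} for more on these polynomials.

\begin{lem}\label{ore}
If $x\in R$ is monic of degree $n$ and $N(x)$ is a cyclic prime of degree $n$, then $\Pi(x)$ is prime in $\F_q[t]$.
\end{lem}

\begin{proof}
Let $R$ act on $\overline{\F}_q$ with $\tau$ as the $r$th power map. Since $T\nmid N(x)$, the constant term of $x$ is nonzero, so $\ker x$ has dimension $n$ over $\F_r$. It is an $A$-module killed by $\bar xx$, hence isomorphic to $A/N(x)$. We have $x(\theta)=\theta\cdot\Pi(x)(\theta^{r-1})$, so $\theta\mapsto\theta^{r-1}$ matches the $\F_r$-lines of $\ker x$ with the roots of $\Pi(x)$, which are simple. The Frobenius of $\F_q$ acts as $T$, and it permutes these lines transitively.
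\end{proof}

From now on $n$ is a large prime number, and $o(1)$ refers to $n\to\infty$. Estimates are uniform in everything that is not declared to be fixed; $q$ is always fixed. Put
\[
w=\Big\lfloor\log_r\frac{n}{\log^2n}\Big\rfloor,\qquad W=\prod_{\deg p\leq w}p,
\]
so that $\deg W\ll n/\log^2n$. We take $W$ this large so that every nonzero $\Xi\in A$ of degree $O(n)$ satisfies
\begin{equation}\label{small}
\sum_{p\mid\Xi,\ p\nmid W}\frac1{\abs p}\leq\sum_{w<j\leq\log_rn}\frac1j+\frac{\deg\Xi}{n\log_rn}=o(1).
\end{equation}

A \emph{phase of degree at most $s$} on a vector space over $\F_2$ is a function to the unit circle whose $(s+1)$-fold multiplicative derivatives all equal $1$. Up to a constant factor, its values are $2^s$th roots of unity. We write $\norm{\cdot}_{U^s}$ for the Gowers norm. The inverse theorem of Tao and Ziegler \cite{tzinverse} states that, on a finite such space, if $\abs F\leq1$ and $\norm F_{U^s}\geq\eta$, then $\abs{\E F\bar f}\gg_{s,\eta}1$ for some phase $f$ of degree less than $s$.

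An \emph{$s$-cut function} on a finite such space is a function
\[
\cD(Y)=\E\big[b_1(t)\cdots b_s(t)\ \big|\ t_1+\cdots+t_s=Y\big],
\]
where $\abs{b_j}\leq1$ and $b_j$ does not depend on $t_j$. Cauchy--Schwarz gives $\abs{\E F\cD}\leq\norm F_{U^s}$. Phases of degree less than $s$ are $s$-cut functions. A product of two $s$-cut functions is an average of $s$-cut functions, as one sees by writing the second representation of $Y$ as $t+t'$ with $\sum t_j'=0$ (see \cite{zhao}). We use these notions on a \emph{progression} $Y_0+mA_{<\ell}$ by identifying it with $A_{<\ell}$. Here we always have $m\neq0$, $\deg m\leq n$, and $\ell\leq n$.

\section{The Majorant Argument}\label{majsection}

Fix once and for all a smooth $\chi:\R\to\R$ supported on $[-1,1]$ with $\chi(0)=1$, and put $c_\chi=\int_0^\infty(\chi')^2$. For $n\ll D\leq n$, define
\[
\nu_D(Y)=\frac{D\varphi(W)}{c_\chi\abs W}\Bigg(\sum_{\substack{e\mid Y\text{ monic}\\(e,W)=1}}\mu(e)\chi\Big(\frac{\deg e}D\Big)\Bigg)^2.
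\]
This depends only on which primes with $w<\deg p\leq D$ divide $Y$. We call these the \emph{sifting primes}. The primes have relative density about $D/n$ in $\nu_D$. The purpose of this section is to replace that density by an absolute constant.

\begin{thm}\label{majorant}
There is an absolute constant $\delta_0\in(0,1)$ with the following property. Fix $s\geq2$, fix $\epsilon>0$ small enough in terms of $s$, and let $D=\lfloor\epsilon n\rfloor$. There is a function $\nu$ on the monic elements of $A$ of degree $n$ such that:
\begin{enumerate}
\item[(i)] $0\leq\nu\leq C\nu_D$, where $C\geq1$ depends only on $\epsilon$;
\item[(ii)] $\nu(p)\geq\delta_0n\varphi(W)/\abs W$ for every $p$ of degree $n$;
\item[(iii)] if $P=Y_0+mA_{<\lfloor n/20\rfloor}$ lies in the domain of $\nu$ and all prime factors of $(Y_0,m)$ divide $W$, then $\E_P(\nu-1)\cD=o(1)$ for every $s$-cut function $\cD$ on $P$.
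\end{enumerate}
\end{thm}

We derive this from two propositions. The first is a Goldston--Y\i ld\i r\i m estimate of the standard kind (compare \cite[Appendix D]{gtlinear} and \cite{le}). Its last assertion is a concentration estimate like those of Pintz \cite{pintz} and Parshall \cite{parshall}.

\begin{prop}\label{sieve}
Fix $J$, and let $Y_1,\ldots,Y_J$ be random elements of $A$. Suppose that:
\begin{enumerate}
\item[(a)] the reductions of $(Y_1,\ldots,Y_J)$ modulo distinct sifting primes of total degree at most $(2J+1)D$ are independent, and $\PP(p\mid Y_i)\leq2/\abs p$ for every sifting $p$.
\end{enumerate}
Then $\E\prod_i\nu_D(Y_i)\leq n^{O(1)}$. Suppose also that:
\begin{enumerate}
\item[(b)] for some nonzero $\Xi$ of degree $O(n)$, every sifting $p\nmid\Xi$ has $\PP(p\mid Y_i)=1/\abs p$, and $\PP(p\mid Y_i,\ p\mid Y_j)\leq2/\abs p^2$ for $i\neq j$.
\end{enumerate}
Then
\[
\E\prod_i\nu_D(Y_i)=1+o(1),\qquad\E\Big[\#\{\text{sifting }p\mid Y_1\}\prod_i\nu_D(Y_i)\Big]\ll1.
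\]
\end{prop}

In particular, if no sifting prime divides $(Y_0,m)$ and $\ell\geq(2^{s+1}+1)D$, then
\begin{equation}\label{uniform}
\norm{\nu_D-1}_{U^s(Y_0+mA_{<\ell})}=o(1).
\end{equation}
To see this, expand the norm and fix the increments of the cube. If the vertices are distinct, (b) holds with $\Xi$ equal to $m$ times the product of their differences. The other cubes contribute at most $r^{-\ell}n^{O(1)}$.

The second proposition says that phases equidistribute modulo most large primes. What matters is that the range of $j$ does not shrink as $s$ grows.

\begin{prop}\label{equi}
Fix $s$, and let $n\ll j\leq\ell/2$ with $\ell\leq n$. Every phase $f$ of degree at most $s$ on $A_{<\ell}$ satisfies
\[
\disc_j(f):=\E_{\deg p=j}\max_{b}\big|\E_{Y\equiv b\ (\mathrm{mod}\ p)}f(Y)-\E f\big|=o(1).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{majorant}]
Let $L=\lfloor n/100\rfloor$. In this proof, $e$ runs over squarefree monic polynomials of degree at most $2L$ whose prime factors all have degree greater than $D$. Each has $O(1)$ prime factors, and $\sum_e1/\abs e\ll1$. Selberg's optimal weights $\lambda_e$, supported on $\deg e\leq L$, satisfy $\lambda_1=1$, $\abs{\lambda_e}\leq1$, and
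\[
\sum_{e_1,e_2}\frac{\lambda_{e_1}\lambda_{e_2}}{\abs{[e_1,e_2]}}=\frac1G,\qquad G=\sum_{\deg e\leq L}\frac1{\varphi(e)}\geq(L+1)\prod_{\deg p\leq D}\Big(1-\frac1{\abs p}\Big).
\]
So $G\ll1$, and $G$ is at least an absolute constant times $n/D$. Define
\[
\nu(Y)=G\,\nu_D(Y)\Big(\sum_{e\mid Y}\lambda_e\Big)^2=\nu_D(Y)\sum_{e\mid Y}\lambda_e',
\]
where $\lambda_e'\ll1$ and $\sum_e\lambda_e'/\abs e=1$. Then (ii) is immediate. Since $Y$ has at most $n/D$ prime factors of degree above $D$, we also have (i).

We first prove (iii) for a phase $f$ of degree less than $s$. If $(e,m)\neq1$, then $e$ divides no element of $P$, and such $e$ have $\sum1/\abs e=o(1)$ by \eqref{small}. Otherwise the multiples of $e$ in $P$ form a progression $P_e$ of density $1/\abs e$, to which \eqref{uniform} applies. Hence
\[
\E_P\nu f=\sum_{(e,m)=1}\frac{\lambda_e'}{\abs e}\E_{P_e}\nu_Df=\sum_{(e,m)=1}\frac{\lambda_e'}{\abs e}\E_{P_e}f+o(1).
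\]
For each such $e$, Proposition~\ref{equi} on $P_e$, summed over $D<j\leq2L-\deg e$, gives
\[
\sum_{\substack{D<\deg p\leq2L-\deg e\\p\nmid em}}\frac1{\abs p}\big|\E_{P_{ep}}f-\E_{P_e}f\big|=o(1).
\]
Removing the prime factors of $e$ one at a time, we conclude that $\E_P\nu f=\E_Pf+o(1)$.

To pass to a general $\cD$, we argue as in \cite{tt}. Fix $\eta>0$. The inverse theorem and an energy increment give $O_\eta(1)$ phases of degree less than $s$ such that the conditional expectation $\cD'$ of $\cD$ on their joint level sets has $\norm{\cD-\cD'}_{U^s}\leq\eta^2$. Then
\[
\E_P\abs{\cD-\cD'}^2=\E_P\overline{(\cD-\cD')}\,\cD\leq\eta^2.
\]
By Fourier expansion, $\cD'$ is a bounded combination of $O_\eta(1)$ phases of degree less than $s$, so $\E_P(\nu-1)\cD'=o(1)$. Also $\abs{\cD-\cD'}^2$ is $O_\eta(1)$ times an average of $s$-cut functions, so \eqref{uniform} gives $\E_P\nu_D\abs{\cD-\cD'}^2\leq\eta^2+o(1)$. By (i) and Cauchy--Schwarz,
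\[
\abs{\E_P(\nu-1)(\cD-\cD')}\leq(C+1)\eta+o(1).
\]
As $\eta$ is arbitrary, (iii) follows.
\end{proof}

We now prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{sieve}]
Once the weights are expanded, each term involves sifting primes of total degree at most $(2J+1)D$. We may therefore treat the divisibility patterns at all primes as independent. For $\deg p>D$, we may also model the events $p\mid Y_i$ as independent events of probability $1/\abs p$.

Write $\chi(v)=\int\tilde\chi(\xi)\exp(-(1+\sqrt{-1}\,\xi)v)\,d\xi$ with $\tilde\chi$ rapidly decreasing. For variables $\xi_i,\xi_i'$, put $\zeta_i=(1+\sqrt{-1}\,\xi_i)/(D\log r)$, define $\zeta_i'$ likewise, and define $a_i(p)$ by
\[
1-a_i(p)=(1-\abs p^{-\zeta_i})(1-\abs p^{-\zeta_i'}).
\]
Then
\[
\E\prod_i\nu_D(Y_i)=\Big(\frac{D\varphi(W)}{c_\chi\abs W}\Big)^J\int\prod_{p\nmid W}E_p\prod_i\tilde\chi(\xi_i)\tilde\chi(\xi_i')\,d\xi_i\,d\xi_i',\qquad E_p=\E\prod_i\big(1-a_i(p)1_{p\mid Y_i}\big).
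\]
By (a), $E_p=1+O(\abs p^{-1-1/(D\log r)})$, so $\prod\abs{E_p}\leq n^{O(1)}$. This proves the first claim. It also lets us restrict to $\abs{\xi_i},\abs{\xi_i'}\leq\sqrt n$.

By (b), $E_p=\big(1+O(\abs p^{-2}+1_{p\mid\Xi}/\abs p)\big)\prod_i(1-a_i(p)/\abs p)$, and the product of the error factors is $1+o(1)$ by \eqref{small}. For $\zeta\ll n^{-1/2}$ with positive real part,
\[
\prod_{p\nmid W}(1-\abs p^{-1-\zeta})=(1-r^{-\zeta})\prod_{p\mid W}(1-\abs p^{-1-\zeta})^{-1}=(1+o(1))\frac{\abs W}{\varphi(W)}\zeta\log r.
\]
It follows that
\[
\prod_{p\nmid W}E_p=(1+o(1))\prod_i\frac{\abs W}{D\varphi(W)}\cdot\frac{(1+\sqrt{-1}\,\xi_i)(1+\sqrt{-1}\,\xi_i')}{2+\sqrt{-1}\,(\xi_i+\xi_i')}.
\]
The last fraction integrates against $\tilde\chi(\xi_i)\tilde\chi(\xi_i')$ to $c_\chi$, which gives the asymptotic.

Inserting the condition $p\mid Y_1$ for one sifting prime replaces $E_p=1+o(1)$ by a quantity of size
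\[
\ll\frac{\abs{1-a_1(p)}}{\abs p}\ll(1+\abs{\xi_1})(1+\abs{\xi_1'})\frac{(\deg p)^2}{D^2\abs p}.
\]
Since $\sum_{\deg p\leq D}(\deg p)^2/\abs p\ll D^2$, the last claim follows.
\end{proof}

For an $\F_2$-multilinear form $\cL:(A_{<\ell})^s\to\F_2$, put $\bias(\cL)=\E(-1)^{\cL}\in[0,1]$. Lovett \cite{lovett} showed that $\bias(\cL+\cL')\geq\bias(\cL)\bias(\cL')$, and that restricting to a subspace cannot decrease the bias. Write $\cL_m(Y_1,\ldots,Y_s)=\cL(mY_1,\ldots,mY_s)$, a form on $A_{<\ell-\deg m}$.

\begin{lem}\label{undo}
Let $m$ be a random monic polynomial of degree at most $\ell/(s+1)$, two independent copies of which are coprime with probability $1-o(1)$. If $\E\bias(\cL_m)\gg1$, then $\bias(\cL)\gg1$.
\end{lem}

\begin{proof}
We can find pairwise coprime $m_0,\ldots,m_s$ with each $\bias(\cL_{m_i})\gg1$. By the Chinese remainder theorem, there is a decomposition $A_{<\ell}=H\oplus Q_0\oplus\cdots\oplus Q_s$ in which the multiples of $m_i$ are the vectors with no $Q_i$ component. Let $\pi_I$ be the projection killing the $Q_i$ with $i\in I$. Any choice of $s$ components misses some $Q_i$, so $\cL=\sum_{I\neq\emptyset}\cL\circ\pi_I$. If $i\in I$, then $\bias(\cL\circ\pi_I)\geq\bias(\cL_{m_i})$. The lemma follows from Lovett's inequality.
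\end{proof}

\begin{proof}[Proof of Proposition~\ref{equi}]
We claim that, for given $j$ and $\ell$, it is enough to prove
\begin{equation}\label{implication}
\E_{\deg p=j}\bias(\cL_p)\gg1\quad\Longrightarrow\quad\bias(\cL)\gg1
\end{equation}
for all multilinear forms in at most $s$ variables. We use induction on $s$, the case $s=0$ being trivial. Suppose that $\disc_j(f)\gg1$ along a sequence of $n$. The $s$-fold derivative of $f$ is $(-1)^{\cL}$ for a multilinear $\cL$. On any residue class modulo $p$, we have $\norm f_{U^s}^{2^s}=\bias(\cL_p)$, and on the whole space we have $\norm f_{U^s}^{2^s}=\bias(\cL)\leq\bias(\cL_p)$. So the hypothesis of \eqref{implication} holds, and $\norm f_{U^s}\gg1$. The inverse theorem gives a phase $f_0$ of degree less than $s$ with $\abs{\E\bar ff_0}\gg1$. Following Bogdanov and Viola \cite{bv}, write
\[
f(Y)\cdot\E\bar ff_0=\E_h\,f(Y)\bar f(Y+h)f_0(Y+h).
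\]
The right side is an average of phases of degree less than $s$. As $\disc_j$ is a seminorm, we get $\disc_j(f)=o(1)$, a contradiction. This proves the claim.

By Lemma~\ref{undo}, the proposition is now proved when $(s+1)j\leq\ell$. We use this case to prove \eqref{implication} in general, by trading $p$ for a product of smaller factors. On monic $m$ of degree $j$, the function $\beta(m)=\bias(\cL_m)$ is nonnegative and is an average of phases of degree at most $s$. Let $\E_j^*$ denote the average over monic polynomials of degree $j$ coprime to $W$. With $D'=\lfloor j/2^{s+4}\rfloor$, the prime number theorem and \eqref{uniform} for $U^{s+1}$, applied in each class modulo $W$, give
\[
1\ll\E_{\deg p=j}\beta(p)\ll\E_j^*\nu_{D'}\beta=\E_j^*\beta+o(1).
\]

If $n\ll j'\leq j$ and $j''=\lfloor j'/(2s+2)\rfloor$, then the case already proved, applied in each class modulo $W$, shows that
\[
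\E_{j'}^*f(m)=\E_{\deg p=j''}\E_{j'-j''}^*f(pm)+o(1)
\]
for phases $f$ of degree at most $s$. Apply this repeatedly, starting from $j'=j$, until the remaining degree is at most $j/(s+1)$. After a bounded number $b$ of steps, we obtain
\[
\E\bias(\cL_{p_1\cdots p_bm})\gg1.
\]
Here the factors are independent, and each has a prescribed degree which is $\gg n$ and at most $j/(s+1)$. Two independent copies of any factor are coprime with probability $1-o(1)$; for $m$, the probability of failure is at most $(\abs W/\varphi(W))^2\sum_{p\nmid W}\abs p^{-2}$. Every intermediate form $\cL_{p_1\cdots p_i}$ is defined on some $A_{<\ell'}$ with $\ell'\geq\ell-j\geq j$. So, conditioning on the earlier factors, we can use Lemma~\ref{undo} to remove $m,p_b,\ldots,p_1$ in turn. This proves \eqref{implication}.
\end{proof}

\section{The Transference Argument}\label{transsection}

We now find a positive proportion of primes in a tuple.

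\begin{thm}\label{tuples}
There is an absolute constant $\delta>0$ with the following property. Fix $h_i=u_i+v_i\omega\in R$ for $1\leq i\leq k$, with the $v_i$ distinct. Let $n$ be a sufficiently large prime, and let $x_0\in R$ be any element for which every $\Delta(x_0+h_i)$ is coprime to $W$. Then there is $x=u+y\omega\equiv x_0\pmod W$, with $u$ monic, $\deg_\tau u=n$, and $n/6\leq\deg_\tau y\leq n/4$, such that $N(x+h_i)$ is a cyclic prime for at least $\delta k$ values of $i$.
\end{thm}

We use the results of Conlon, Fox, and Zhao \cite{cfz} in the following form. Fix an index set $I_0$ with at least three elements, and let $t=(t_i)_{i\in I_0}$ be uniform on a product of finite sets. A function of $t$ has \emph{type $i$} if it does not depend on $t_i$. For such a function, $\norm f_\square$ is the supremum of $\abs{\E f\prod_{j\neq i}b_j}$ over $[0,1]$-valued $b_j$ depending on neither $t_i$ nor $t_j$. Given independent copies $t^0,t^1,\ldots$ of $t$, write $t^\sigma=(t_j^{\sigma_j})_j$. By Cauchy--Schwarz,
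\begin{equation}\label{box}
\norm f_\square^{2^{\abs{I_0}-1}}\leq\E\prod_{\sigma\in\{0,1\}^{I_0\setminus\{i\}}}f(t^\sigma).
\end{equation}
Nonnegative functions $\mu_i$ of type $i$ are \emph{pseudorandom} if, for all sets $\Sigma_i\subseteq\{0,1\}^{I_0\setminus\{i\}}$,
\begin{equation}\label{lfc}
\E\prod_i\prod_{\sigma\in\Sigma_i}\mu_i(t^\sigma)=1+o(1).
\end{equation}

\begin{lem}[{\cite[Theorems 2.16 and 2.17]{cfz}}]\label{cfz}
Let functions with subscript $i$ have type $i$.
\begin{enumerate}
\item[(i)] If $0\leq g_i\leq f_i$ and $\norm{f_i-1}_\square=o(1)$, then $\norm{g_i-\tilde g_i}_\square=o(1)$ for some $0\leq\tilde g_i\leq1$.
\item[(ii)] If the $\mu_i$ are pseudorandom, $0\leq g_i\leq\mu_i$, $0\leq\tilde g_i\leq1$, and $\norm{g_i-\tilde g_i}_\square=o(1)$, then $\E\prod_{i\in I}g_i=\E\prod_{i\in I}\tilde g_i+o(1)$ for every $I\subseteq I_0$.
\end{enumerate}
\end{lem}

\begin{rem}
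Our $\mu_i$ will depend on a random parameter. We will verify \eqref{lfc} on average over the parameter, with $\{0,1,2,3\}$ in place of $\{0,1\}$. Each of the original averages then has first and second moments $1+o(1)$. So the $\mu_i$ are pseudorandom outside an event of probability $o(1)$.
\end{rem}

We next describe the elements $x$ over which we average. The logarithmic derivative $\rho=\partial d/d$ of a nonzero $d\in U$ satisfies $\rho^+=\rho^2$. By \eqref{image},
\begin{equation}\label{kernel}
\Phi_y(y\,\partial d/d)=0\qquad\text{whenever }d\mid y.
\end{equation}
So giving $y+v_i$ many prime factors produces many directions in which $N(x+h_i)$ is constant.

The logarithmic derivative is a homomorphism $(U/W)^\times\to U/W$ with kernel $(A/W)^\times$. Its image is therefore an $\F_2$-space with $\abs W$ elements, all divisible by $\tau$. By Weil's bound, the monic irreducibles of $U$ of degree $\lceil3\log_rn\rceil+i$ generate $(U/W)^\times$. Choose a set $S_i$ of $\log_2\abs W+\lceil\log^2n\rceil$ of them whose logarithmic derivatives span this image. Let $\widetilde K_i$ be the $\F_2$-span of $\{\partial d/d:d\in S_i\}$, and let $K_i\subseteq\widetilde K_i$ be the kernel of reduction modulo $W$. Then $\abs{K_i}\geq2^{\log^2n}$.

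Put $M=W\prod_i\prod_{d\in S_i}d^2$, a squarefree element of $A$ of degree $O(n/\log n)$. Write $x_0=u_0+y_0\omega$. Changing $y_0$ by a multiple of $W$, we may assume that $\deg_\tau y_0<\deg_\tau M$ and $y_0+v_i\equiv d\pmod{d^2}$ for every $d\in S_i$. Let $z\in A$ be uniform among monic polynomials of degree $\lfloor n/10\rfloor$. Let $u\in U$ be uniform among monic polynomials with $\deg_\tau u=n$ and $u\equiv u_0\pmod W$. Set
\[
y=y_0+Mz,\qquad x=u+y\omega,\qquad y_i=y+v_i,\qquad Y_i=N(x+h_i),\qquad Z_i(z)=y_i^2\Big/\prod_{d\in S_i}d^2.
\]
Each $Z_i(z)$ lies in $A$ and is coprime to $M$.

Let $\mathcal Y_i$ be the set of monic $Y\in A$ of degree $n$ which, modulo each $p\mid M$, are congruent to a value of $Y_i$. These values do not depend on $z$. There is one of them if $p\mid W$. For the other $p\mid M$, Lemma~\ref{local} shows that there are at least $\abs p/2$, with equality if $p=d^2$ and $d\in S_i$. In particular,
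\begin{equation}\label{ysize}
\abs{\mathcal Y_i}\leq r^n\abs W^{-1}2^{-\abs{S_i}}.
\end{equation}

\begin{prop}\label{values}
For every value of $z$, the polynomial $Y_i$ is uniform on a subset of $\mathcal Y_i$ of relative density at least $2^{-b}$, where $b$ is the number of distinct prime factors of $Z_i(z)$. It is a cyclic prime with probability $(1+o(1))\abs W/(n\varphi(W))$.
\end{prop}

This already proves Theorem~\ref{tuples} for $k\leq2$, so we assume $k\geq3$. Put $J=2^{k-1}$, fix $\epsilon$ small enough in terms of $k$, and take $D$ and $\nu$ from Theorem~\ref{majorant} with $s=J$. We keep $b$ bounded by weighting $z$ with
\[
\Theta(z)=\prod_{i=1}^k\nu_D(Z_i(z)).
\]

\begin{prop}\label{lines}
Let $Y$ be uniform on one of the sets $\mathcal Y_i$ and independent of $z$. Let $\alpha_1,\ldots,\alpha_J,c_1,\ldots,c_J\in A$ have degree $O(n/\log n)$. Then
\[
\Big|\E\,\Theta(z)\prod_{j=1}^J(\nu-1)(Y+\alpha_jz+c_j)\Big|
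\]
is at most $n^{O(1)}$, and it is $o(1)$ if the $\alpha_j$ are distinct.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{tuples}]
For $\rho\in K_1\times\cdots\times K_k$, put $x_\rho=x+\sum_jy_j\rho_j$. This shifts $u$ by an element of $WU\cap U_{<n}$, so it preserves the distribution of $u$. By \eqref{kernel},
\begin{equation}\label{shift}
N(x_\rho+h_i)=Y_i+\sum_{j\neq i}\big((v_i+v_j)y_j\rho_j\big)^+=Y_i+\alpha_i(\rho)z+c_i(\rho).
\end{equation}
Here $\alpha_i$ and $c_i$ are additive maps to $A$, their values have degree $O(n/\log n)$, and
\[
\alpha_i(\rho)=M\sum_{j\neq i}\big((v_i+v_j)\rho_j\big)^+.
\]
As a function of $\rho$, \eqref{shift} has type $i$. If $\partial d/d$ occurs in $\rho_j$, then $((v_i+v_j)\rho_j)^+$ has a double pole at $d$, since $d\nmid(v_i+v_j)\partial d$. The sets $S_j$ are disjoint, so $\alpha_i$ is injective in $(\rho_j)_{j\neq i}$.

We first choose $z$. Define
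\[
\mathcal B_i(Y,z)=\E_{\rho^0,\rho^1}\prod_{\sigma\in\{0,1\}^{\{1,\ldots,k\}\setminus\{i\}}}(\nu-1)\big(Y+\alpha_i(\rho^\sigma)z+c_i(\rho^\sigma)\big)\geq0.
\]
The $J$ slopes are distinct unless $\rho_j^0=\rho_j^1$ for some $j$, which has probability at most $k2^{-\log^2n}$. Proposition~\ref{lines} thus gives $\E_z\Theta(z)\E_{Y\in\mathcal Y_i}\mathcal B_i(Y,z)=o(1)$.

Modulo any $p\nmid M$, each $Z_i(z)$ is uniform, and a common prime factor of $Z_i(z)$ and $Z_j(z)$ divides $(v_i+v_j)^2$. By Proposition~\ref{sieve}, $\E\Theta=1+o(1)$, and under the weight $\Theta$ each $Z_i(z)$ has $O(1)$ sifting prime factors on average. It has at most $n/D$ other prime factors. By Markov's inequality, we can choose one $z$ such that, for all $i$, the polynomial $Z_i(z)$ has $O(1)$ distinct prime factors and $\E_{Y\in\mathcal Y_i}\mathcal B_i(Y,z)=o(1)$. We keep this $z$ from now on.

Define functions of $\rho$, depending on $u$, by
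\[
\mu_i=\nu_D(N(x_\rho+h_i)),\qquad f_i=\nu(N(x_\rho+h_i)),\qquad g_i=f_i\cdot1_{N(x_\rho+h_i)\text{ is a cyclic prime}}.
\]
Since $\mathcal B_i\geq0$, Proposition~\ref{values} gives $\E_u\mathcal B_i(Y_i,z)=o(1)$. Hence $\E_u\norm{f_i-1}_\square=o(1)$ by \eqref{box}.

Next we check that the $\mu_i$ are pseudorandom for almost all $u$. Fix four copies of $\rho$, and apply Proposition~\ref{sieve} to the polynomials $N(x_{\rho^\sigma}+h_i)$ as functions of $u$. Condition (a) follows from Lemma~\ref{local}(i). Suppose that the four copies are distinct in every coordinate. Two of our polynomials with the same $i$ then differ by $\alpha z+c$, where $\alpha\neq0$ and $\deg c<\deg z$. This difference is nonzero and independent of $u$. Pairs with different $i$ are covered by Lemma~\ref{local}(ii). So (b) holds, with $\Xi$ the product of these differences and $T\prod_iy_i^2\prod_{i<j}(v_i+v_j)^2$. The other choices of copies contribute at most $n^{O(1)}2^{-\log^2n}$, and the remark above applies.

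Let $H(u)=k^{-1}\sum_i\E_\rho g_i$. By Proposition~\ref{values} and Theorem~\ref{majorant}(ii), $\E_uH\geq\delta_0-o(1)$. Also $H\leq1+k^{-1}\sum_i\norm{f_i-1}_\square$. It follows that $H\geq\delta_0/2$ with probability at least $\delta_0/3$. Choose such a $u$ for which the $\mu_i$ are pseudorandom and every $\norm{f_i-1}_\square$ is $o(1)$.

Lemma~\ref{cfz}(i) gives models $0\leq\tilde g_i\leq1$ with $k^{-1}\sum_i\E\tilde g_i\geq\delta_0/3$. For a proportion at least $\delta_0/6$ of all $\rho$, we have $k^{-1}\sum_i\tilde g_i\geq\delta_0/6$, and then $\tilde g_i\geq\delta_0/12$ for at least $\delta_0k/12$ indices. So $\E\prod_{i\in I}\tilde g_i\gg1$ for some $I$ with $\abs I\geq\delta_0k/12$. Lemma~\ref{cfz}(ii), applied to $g_i/C$ and $\tilde g_i/C$, shows that $\E\prod_{i\in I}g_i>0$. Some $x_\rho$ therefore satisfies the theorem with $\delta=\delta_0/12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{values}]
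Write $\Phi=\Phi_{y_i}$, and let $K$ be its kernel in $U$. If $y_i\gamma\in K$ with $\gamma\in\F_r(\tau)$, then $\partial\gamma=\gamma^2+\gamma$. Comparing leading terms, $\gamma$ has no pole at $0$ or $\infty$, and any pole $\theta$ is simple with residue $\theta$. So $\gamma$ is determined by its set of poles, up to adding $1$. As $y_i$ has $\abs{S_i}+b$ distinct prime factors, we get $K\subseteq U_{<n}$ and $\abs K\leq2^{\abs{S_i}+b+1}$.

Since $y_i$ is a unit modulo $W$ and $T\mid W$, the discussion before \eqref{image} shows that $\Phi:U/W\to A/W$ has image of index $2$. Its kernel thus has $2\abs W$ elements. The subgroup $y_i(\widetilde K_i+\F_2)$ of $K$ has $2\abs W$ residues modulo $W$, so $K$ maps onto this kernel. Hence
\[
\Phi(WU\cap U_{<n})=\Phi(U_{<n})\cap WA,
\]
and this group has $r^n\abs W^{-2}\cdot2\abs W/\abs K$ elements. Now $Y_i$ is uniform on a coset of this group, so the first assertion follows from \eqref{ysize}.

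By \eqref{image}, this coset is a union of residue classes modulo $Q=TWy_i^2$ among the monic polynomials of degree $n$. Here $\deg Q\leq n/4$. By Lemma~\ref{local}(i) and \eqref{small}, $Y_i$ is coprime to $Q$ with probability $1-o(1)$, and $\abs Q/\varphi(Q)=(1+o(1))\abs W/\varphi(W)$. It is therefore enough to show that each reduced class modulo $Q$ contains $(1+o(1))r^n/(n\varphi(Q))$ cyclic primes of degree $n$.

Let $\lambda$ run over the prime divisors of $(r^n-1)/(r-1)$. As $n$ is a large prime, each has $\lambda\equiv1\pmod n$, so $\lambda\nmid r-1$. There are $O(n/\log n)$ of them, and $\sum1/\lambda=o(1)$. Let $\Nm:\F_{r^n}[T]\to A$ be the norm. Take a character $\psi_1$ of $(A/Q)^\times$ and a character $\psi_2$ of $\F_{r^n}^\times$ with $\psi_2^\lambda=1$, not both trivial. Then $g\mapsto\psi_1(\Nm g)\psi_2(g(0))$ is a nontrivial character of $(\F_{r^n}[T]/Q)^\times$. Indeed, a nontrivial $\psi_2$ is nontrivial on the constants of norm $1$, and $\Nm$ is onto on units modulo $Q$. Weil's bound gives
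\[
\sum_{\theta\in\F_{r^n}^\times}\psi_1(\Nm(T+\theta))\psi_2(\theta)\ll nr^{n/2}.
\]
So there are $r^n/\varphi(Q)+O(nr^{n/2})$ elements $\theta$ with $\Nm(T+\theta)$ in a given reduced class, and $r^n/(\lambda\varphi(Q))+O(nr^{n/2})$ of them are $\lambda$th powers. The polynomial $\Nm(T+\theta)$ is a cyclic prime exactly when $\theta$ is not a $\lambda$th power for any $\lambda$. Each cyclic prime arises from $n$ values of $\theta$, which completes the count.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lines}]
The polynomials $Z_a(z)$ and $Y+\alpha_jz+c_j$ satisfy condition (a) of Proposition~\ref{sieve}. Since $\nu\leq C\nu_D$, the first bound follows.

Now suppose that the $\alpha_j$ are distinct. It is enough to show that, for every $I\subseteq\{1,\ldots,J\}$,
\begin{equation}\label{goal}
\E\,\Theta(z)\prod_{j\in I}\nu(Y+\alpha_jz+c_j)=1+o(1).
\end{equation}
Put $m=M\prod_{j<j'}(\alpha_j+\alpha_{j'})$, and let $t_0,\ldots,t_J$ be uniform in $mA\cap A_{<\lfloor n/10\rfloor}$. The substitution
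\[
Y\mapsto Y+t_0+\sum_{j\geq1}\alpha_jt_j,\qquad z\mapsto z+\sum_{j\geq1}t_j
\]
preserves the distribution of $(Y,z)$. It turns the $j$th form into
\[
F_j=Y+\alpha_jz+c_j+t_0+\sum_{j'\geq1}(\alpha_j+\alpha_{j'})t_{j'},
\]
which has type $j$. Set $\mu_j=\nu_D(F_j)$ for $j\geq1$, and $\mu_0=\Theta(z+t_1+\cdots+t_J)$, which has type $0$.

Fix four copies of $t$ and apply Proposition~\ref{sieve} in the variables $(Y,z)$. Condition (a) holds as before. For (b), take $p\nmid m$, so that $(Y,z)$ is uniform modulo $p$. Each of our polynomials is then uniform modulo $p$. A copy of $F_j$ is independent of any copy of $F_{j'}$ with $j'\neq j$, and of any shifted $Z_a$. Two copies of $F_j$ differ by a quantity independent of $(Y,z)$. A common prime factor of $Z_a(z+z_1)$ and $Z_{a'}(z+z_2)$ divides $(v_a+v_{a'}+M(z_1+z_2))^2$, which is nonzero unless $a=a'$ and $z_1=z_2$. Outside an exponentially small proportion of the choices of copies, all these quantities are nonzero, and (b) holds with $\Xi$ equal to $m$ times their product. By the remark, $\mu_0,\ldots,\mu_J$ are pseudorandom for almost all $(Y,z)$. In particular $\norm{\mu_0-1}_\square=o(1)$ for these, by \eqref{box}.

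By \eqref{small}, for almost all $(Y,z)$, every prime factor of each $(Y+\alpha_jz+c_j,m)$ divides $W$. Fix such a pair. The form $F_j$ involves $J$ of the variables, and each coefficient $\beta$ divides $m$. Split the range of the corresponding variable into cosets of $(m^2/\beta)A_{<\lfloor n/20\rfloor}$. Any average occurring in $\norm{\nu(F_j)-1}_\square$ then becomes an average of correlations of $\nu-1$ with $J$-cut functions on progressions $Y_0+m^2A_{<\lfloor n/20\rfloor}$, where $Y_0\equiv Y+\alpha_jz+c_j\pmod m$. By Theorem~\ref{majorant}(iii), $\norm{\nu(F_j)-1}_\square=o(1)$.

Apply Lemma~\ref{cfz}(ii) to $\mu_0$ and the $\nu(F_j)/C$, with models $1$ and $1/C$. It gives $\E_t\mu_0\prod_{j\in I}\nu(F_j)=1+o(1)$ for almost all $(Y,z)$. This average is at most $C^J\E_t\mu_0\prod_{j\in I}\mu_j$, which has bounded second moment. So the exceptional pairs contribute $o(1)$, and \eqref{goal} follows.
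\end{proof}

\section{The Sumset Argument}\label{sumsection}

The following is a special case of the theorem of Li and Su \cite{lisu}. We include a short proof from the structure theorem of Bergelson, Tao, and Ziegler \cite{btz}. The strategy is that of \cite{kmrr}.

\begin{thm}\label{dense}
Let $\Gamma$ be an infinite $\F_2$-vector space which is the increasing union of finite subspaces $\Gamma_j$. If $S\subseteq\Gamma$ has $\liminf\abs{S\cap\Gamma_j}/\abs{\Gamma_j}>0$, then for every $k\geq2$ there are infinite sets $B_1,\ldots,B_k$ with $B_1+\cdots+B_k\subseteq S$.
\end{thm}

Below, $I$ runs over subsets of $\{1,\ldots,k\}$, and $g_I=\sum_{i\in I}g_i$. A \emph{mean} is a translation-invariant positive linear functional $\mm$ on bounded functions with $\mm(1)=1$.

\begin{prop}\label{orders}
There is a mean $\mm$ on $\Gamma$ with $\mm(1_S)>0$ such that, whenever each $G_I$ is a finite product of translates of $1_S$, the quantity
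\[
\Psi(G)=\mm_{g_1}\cdots\mm_{g_k}\prod_{I\neq\emptyset}G_I(g_I)
\]
does not depend on the order in which the $k$ means are taken.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{dense}]
Given finite sets $B_1,\ldots,B_k$, let $G_I$ be the indicator of $\{g:g+\sum_{i\notin I}B_i\subseteq S\}$. A sum with no summands is $\{0\}$, and a sum with an empty summand is empty. Call the sets \emph{good} if $G_\emptyset(0)=1$ and $\Psi(G)>0$. The empty sets are good, since then $\Psi(G)=\mm(1_S)$. It suffices to show that any one of the good sets can be enlarged. By Proposition~\ref{orders}, we need only treat $B_1$.

Adding $b$ to $B_1$ leaves $G_I$ unchanged if $1\in I$, and multiplies it by $G_{I\cup\{1\}}(b+\cdot\,)$ if $1\notin I$. Call the new family $G^b$. On bounded real functions of $g_2,\ldots,g_k$, use the semi-inner product $\langle F,F'\rangle=\mm_{g_2}\cdots\mm_{g_k}FF'$, and put
\[
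H_b=\prod_{I\neq\emptyset,\ 1\notin I}G_I(g_I)\prod_{1\notin I}G_{I\cup\{1\}}(b+g_I).
\]
Then $\Psi(G)=\mm_b\langle H_b,1\rangle$ and $G_{\{1\}}(b)\Psi(G^b)=\mm_{b'}\langle H_b,H_{b'}\rangle$. In the associated Hilbert space, let $\bar H$ represent the functional $F\mapsto\mm_b\langle H_b,F\rangle$. We find
\[
\mm_b\big(G_{\{1\}}(b)\Psi(G^b)\big)=\norm{\bar H}^2\geq\langle\bar H,1\rangle^2=\Psi(G)^2>0.
\]
So infinitely many $b$ keep the sets good.
\end{proof}

\begin{lem}\label{unique}
On a countable $\F_2$-vector space, all means agree on any given phase.
\end{lem}

\begin{proof}
Exhaust the space by finite subspaces $\Gamma_j$. We show, by induction on the degree, that the averages of a phase $f$ over $b_j+\Gamma_j$ converge to a limit independent of the sequence $(b_j)$. The convergence is then uniform over cosets, which gives the lemma.

If every mean vanishes on $f$, the limit is $0$, since any subsequential limit is the value of a mean. Otherwise choose $\mm$ with $\mm(\bar f)\neq0$, and write $f(g)\mm(\bar f)=\mm_hf(g)\bar f(g+h)$. The phases of smaller degree form a compact metrizable group, and the right side is an integral over this group against a Borel probability measure. The claim follows by dominated convergence.
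\end{proof}

\begin{proof}[Proof of Proposition~\ref{orders}]
Let $X\subseteq\{0,1\}^\Gamma$ be the orbit closure of $1_S$ under the shifts $T_g$. The density hypothesis gives an ergodic invariant measure on $X$ for which $\{x:x(0)=1\}$ has positive measure. Put $s=2^k-2$. By \cite{btz}, a bounded function on $X$ which is orthogonal to all phase polynomials has Gowers--Host--Kra seminorm $\norm\cdot_{U^s(X)}$ equal to zero. Phase polynomials form a group, and the seminorm is at most the $L^{2^s}$ norm. So each product $F$ of coordinate functions is a limit, in this seminorm, of finite linear combinations $F'$ of phase polynomials.

Fix such a sequence for each $F$, and choose a typical $x\in X$. Then each of the countably many phase polynomials $\phi$ involved gives a phase $g\mapsto\phi(T_gx)$ on $\Gamma$. Moreover, the averages over $\Gamma_j$ at $x$ converge to the integral for all products of shifts of the $F$, the $\phi$, and their conjugates. Choose $b_l\in\Gamma$ with $T_{b_l}1_S\to x$. Taking limits along a nonprincipal ultrafilter, define
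\[
G^*(g)=\lim_lG(b_l+g),\qquad\mm(G)=\lim_j\E_{g\in\Gamma_j}G^*(g).
\]
This is a mean with $\mm(1_S)>0$.

We now lift the phases, in the spirit of Host and Kra \cite{hk}. The map $f\mapsto f^*$ is an endomorphism of the group of phases on $\Gamma$. It fixes constants, and otherwise $f^*/f$ has smaller degree than $f$. Hence it is bijective. If $G$ is the product of translates of $1_S$ corresponding to $F$, we can thus find a combination $G'$ of phases on $\Gamma$ with $(G-G')^*(g)=(F-F')(T_gx)$. Then
\begin{equation}\label{localnorm}
\lim_{j\to\infty}\mm_g\norm{G-G'}_{U^s(g+\Gamma_j)}^{2^s}=\norm{F-F'}_{U^s(X)}^{2^s}.
\end{equation}
Here we used that cube averages along subgroups decrease as the subgroups grow, so that the iterated limit defining the seminorm can be taken diagonally.

By invariance, whatever the order of the means, we may replace the product in $\Psi$ by
\[
\E_{t_1,\ldots,t_k\in\Gamma_j}\prod_{I\neq\emptyset}G_I(g_I+t_I).
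\]
The $s+1$ linear forms $t_I$ are pairwise independent. By Cauchy--Schwarz, for any one $I$, this average is at most $\norm{G_I}_{U^s(g_I+\Gamma_j)}$ times the supremum norms of the other functions. By \eqref{localnorm}, we can therefore replace the $G_I$ by combinations of phases, one at a time, with arbitrarily small error in every order. When the $G_I$ are phases, their product is a phase on $\Gamma^k$. Each order defines a mean on $\Gamma^k$, and Lemma~\ref{unique} finishes the proof.
\end{proof}

\section{Proof of Theorems 2 and 3}\label{proofmain}

We construct affine $\F_2$-subspaces $V_0\subset V_1\subset\cdots$ of $R$ with $\abs{V_j}=2^j$. We require that the elements $u+y\omega$ of $V_j$ have distinct $y$, that $\Delta$ does not vanish on $V_j$, and that the set $\mathcal P_j$ of primes dividing $\prod_{h\in V_j}\Delta(h)$ satisfies
\begin{equation}\label{budget}
\sum_{p\in\mathcal P_j}\frac3{\abs p}<\frac12.
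\end{equation}
Start with $V_0=\{\omega\}$, for which $\mathcal P_0$ is empty.

Suppose that $V_j$ is given. Take a large prime $n$, so that every $p\in\mathcal P_j$ divides $W$. By Lemma~\ref{local}(i), a uniform $x$ modulo $p$ has $p\mid\Delta(x)$ with probability at most $3/\abs p$. By \eqref{budget}, we can choose $x_0$ modulo the primes of $\mathcal P_j$ so that, for at least half of the $h\in V_j$, none of them divides $\Delta(x_0+h)$. Take $x_0\equiv0$ modulo the other primes dividing $W$. Then $\Delta(x_0+h)$ is coprime to $W$ for those $h$.

Theorem~\ref{tuples}, applied to those $h$, gives $x_{j+1}\equiv x_0\pmod W$ such that $N(x_{j+1}+h)$ is a cyclic prime for at least $\delta2^{j-1}$ elements $h\in V_j$. Set $V_{j+1}=V_j\cup(x_{j+1}+V_j)$. For large $n$, the degree bounds in Theorem~\ref{tuples} show that the coordinates $y$ remain distinct and that $\Delta$ does not vanish.

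If $p\mid W$ and $p\notin\mathcal P_j$, then $\Delta(x_{j+1}+h)\equiv\Delta(h)\not\equiv0\pmod p$ for all $h\in V_j$. So the new primes in $\mathcal P_{j+1}$ do not divide $W$. They all divide a nonzero polynomial of degree $O(n)$. By \eqref{small}, the bound \eqref{budget} persists when $n$ is large enough, and the construction continues.

Put $f_0=\omega$ and $f_j=\Pi(x_j)$. By Lemma~\ref{ore}, the set $\Pi(V_j)$ contains at least $\delta2^{j-2}$ primes for every $j\geq1$. This is Theorem~\ref{subspace}, with $c=\delta/4$.

Finally, let $\Gamma_j$ be the $\F_2$-span of $f_1,\ldots,f_j$, let $\Gamma=\bigcup_j\Gamma_j$, and let $S=\{g\in\Gamma:f_0+g\text{ is prime}\}$. For $k\geq2$, Theorem~\ref{dense} gives infinite sets with $B_1+\cdots+B_k\subseteq S$. Replacing $B_1$ by $f_0+B_1$ proves Theorem~\ref{headline}, the case $k=1$ being trivial. \qed

\section{Concluding Remarks}

Theorem~\ref{subspace} cannot be improved to an infinite affine subspace consisting only of primes. If $f$ is a prime in such a subspace, then infinitely many of its elements are divisible by $f$.

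Both restrictions on $q$ are used. We need $q$ to be a square for the quaternion order $R$ to exist, and we need it to be even for $\Phi_y$ to be additive. Our argument does not treat other finite fields, and it leaves the problem in the integers open.

\end{document}
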